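\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbf A_*}
\newcommand\Cscr{\mathscr C}
\newcommand\Oscr{\mathscr O}
\newcommand\Per{\mathcal P}
\newcommand\dist{\mathrm{dist}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\CMI{\mathrm{CMI}}
\newcommand\CMIc{\mathrm{CMI^c}}
\newcommand\CMInf{\mathrm{CMI_{nf}}}
\newcommand\CMInfc{\mathrm{CMI_{nf}^c}}
\newcommand\CMIfc{\mathrm{CMI_{full}^c}}

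\title{A homeomorphism principle for complete minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10. Secondary 32E30, 32Q56, 57N20, 58D10}
\keywords{Riemann surface, complete minimal surface, null curve, flux, h-principle, inverse limit, negligible set}

\begin{document}

\begin{abstract}
Let $M$ be an open Riemann surface of arbitrary topological type and $n\ge3$. We deform the identity map of the space of nonflat conformal minimal immersions $M\to\R^n$ so that, at every positive time, it is a homeomorphism onto the subspace of complete immersions. The deformation is small on a given compact set and the flux can be prescribed. If the flux is ignored, flat immersions may be included. We also show that these spaces are homeomorphic to the space of continuous maps from $M$ to the punctured null quadric, and that the flux map on complete nonflat immersions is a trivial fibre bundle.
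\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Oka theory has shown that conformal minimal surfaces in Euclidean spaces are very flexible, and that completeness does little to restrict them; see the monograph \cite{AFL}. Let $M$ be a connected open Riemann surface and $n\ge3$. We write $\CMI(M,\R^n)$ for the space of conformal minimal immersions $M\to\R^n$ with the compact-open topology. The superscript c and the subscripts nf and full indicate complete, nonflat, and full immersions. The following is known about the position of the complete immersions in this space.
\begin{itemize}
\item They form a residual set (Alarc\'on and L\'opez \cite[Theorem 1.2]{generic}).
\smallskip
\item A compact family of nonflat immersions can be made complete by an instantaneous deformation, with approximation and with control of the flux. This is the strong parametric h-principle of Alarc\'on and L\'arusson \cite[Theorem 1.1]{AL}. Hence the inclusion $\CMInfc(M,\R^n)\hookrightarrow\CMInf(M,\R^n)$ is a weak homotopy equivalence. It is a homotopy equivalence if $M$ has finite topological type.
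\end{itemize}
In this paper we pass from the homotopy type of these spaces to their homeomorphism type, for every $M$.

Fix a nowhere-vanishing holomorphic $1$-form $\theta$ on $M$. Write $z\cdot w=\sum z_iw_i$ for $z,w\in\C^n$, and let $\A=\{z\in\C^n: z\cdot z=0,\ z\ne0\}$. Each $u\in\CMI(M,\R^n)$ gives a holomorphic map
\[
 \psi(u)=2\partial u/\theta\colon M\to\A .
\]
The immersion $u$ is flat if the values of $\psi(u)$ span a complex line, and full if they span $\C^n$. The real periods of $\psi(u)\theta$ vanish, and its imaginary periods define $\Flux(u)\in H^1(M,\R^n)$. We give $H^1(M,\R^n)$ the topology of pointwise convergence on $H_1(M,\Z)$. By the open mapping theorem, this is the topology used in \cite{AL}.

Our main theorem provides a single deformation of the whole space, consisting of homeomorphisms.

\begin{theorem}\label{th:main}
Let $M$ be an open Riemann surface, $n\ge3$, $K\subset M$ be a smoothly bounded $\Oscr(M)$-convex compact domain, and $\epsilon>0$. Set $H_K=\{F\in H^1(M,\R^n):F|_K=0\}$. There are maps
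\[
 S_F^t\colon\CMInf(M,\R^n)\to\CMInf(M,\R^n),\qquad (F,t)\in H_K\times[0,1],
\]
with the following properties.
\begin{enumerate}[\rm (i)]
\item The map $(u,F,t)\mapsto(S_F^t(u),F,t)$ is a homeomorphism onto its image.
\item $S_0^0$ is the identity, and each $S_F^0$ is surjective.
\item $|S_F^t(u)-u|<\epsilon$ on $K$ for all $u$, $F$, and $t$.
\item For $t>0$, $S_F^t$ maps $\CMInf(M,\R^n)$ homeomorphically onto $\CMInfc(M,\R^n)$.
\item $\Flux(S_F^t(u))=\Flux(u)+F$ for all $u$, $F$, and $t$.
\end{enumerate}
In {\rm (iv)}, the space $\CMInfc(M,\R^n)$ may be replaced by any $G_\delta$ subset of $\CMInf(M,\R^n)$ that contains $\CMIfc(M,\R^n)$.
\end{theorem}

To recover \cite[Theorem 1.1]{AL}, with $K$ an $\Oscr(M)$-convex domain as in its proof, take a family $u_p$, $p\in P$, a closed set $Q\subset P$, and a homotopy of fluxes $F^t(p)$ as in that theorem. Choose a continuous function $\chi\colon P\to[0,1]$ with zero set $Q$ and put
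\[
 u_p^t=S^{\,t\chi(p)}_{F^t(p)-\Flux(u_p)}(u_p).
\]
This works for every metric space $P$, compact or not. The main new point, however, is bijectivity. For fixed $F$ and $t>0$, every complete nonflat immersion comes from exactly one nonflat immersion, which depends continuously on it.

Nonflatness is needed only to control the flux.

\begin{theorem}\label{th:flat}
Let $M$, $n$, $K$, and $\epsilon$ be as above. Let $X'$ be a $G_\delta$ subset of $\CMI(M,\R^n)$ containing $\CMIfc(M,\R^n)$, for instance $X'=\CMIc(M,\R^n)$. There is a homotopy $S^t\colon\CMI(M,\R^n)\to\CMI(M,\R^n)$, $t\in[0,1]$, starting at the identity, such that $(u,t)\mapsto(S^t(u),t)$ is a homeomorphism onto its image, $|S^t(u)-u|<\epsilon$ on $K$, and the image of $S^t$ is $X'$ for every $t>0$.
\end{theorem}

Forstneri\v c and L\'arusson \cite{FL} proved that $\psi$ is a weak homotopy equivalence from $\CMInf(M,\R^n)$ to the space $\Cscr(M,\A)$ of continuous maps. By \cite{AL}, the same holds for $\CMInfc(M,\R^n)$, and the flux map on this space is a Serre fibration. We strengthen both statements.

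\begin{theorem}\label{th:type}
Let $M$ be an open Riemann surface, $n\ge3$, and $X'$ be a $G_\delta$ subset of $\CMI(M,\R^n)$ containing $\CMIfc(M,\R^n)$.

{\rm (a)} The map $\psi\colon X'\to\Cscr(M,\A)$ is homotopic to a homeomorphism.

{\rm (b)} If $X'\subset\CMInf(M,\R^n)$, then $\psi$ is also homotopic to a map $\psi'$ such that
\[
 (\psi',\Flux)\colon X'\to\Cscr(M,\A)\times H^1(M,\R^n)
\]
is a homeomorphism. In particular, the flux map on $X'$ is a trivial fibre bundle.
\end{theorem}

The immersions with zero flux are the real parts of holomorphic null curves $M\to\C^n$. Restricting (b) to this fibre and comparing with (a) gives the following.

\begin{corollary}\label{co:null}
For every open Riemann surface $M$ and $n\ge3$, all inclusions between the spaces
\[
 \Re\mathrm{NC_{nf}^c}(M,\C^n),\quad \Re\mathrm{NC_{nf}}(M,\C^n)
\]
of real parts of null curves and the spaces
\[
 \CMInfc(M,\R^n),\quad\CMInf(M,\R^n),\quad\CMIc(M,\R^n),\quad\CMI(M,\R^n)
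\]
are homotopic to homeomorphisms.
\end{corollary}

We can now classify these spaces. Let $b_1(M)\in\{0,1,\ldots,\infty\}$ denote the first Betti number and $V_2(\R^n)$ the Stiefel manifold of orthonormal $2$-frames.

\begin{corollary}\label{co:class}
Let $M$ and $M'$ be open Riemann surfaces and $n\ge3$. The spaces $\CMIc(M,\R^n)$ and $\CMIc(M',\R^n)$ are homeomorphic if and only if $b_1(M)=b_1(M')$. If $M$ is the plane or the disc, then $\CMIc(M,\R^n)$ is homeomorphic to $V_2(\R^n)\times\ell^2$.
\end{corollary}

\begin{remark}
(a) The $G_\delta$ assumption is necessary, since $\CMI(M,\R^n)$ and $\CMInf(M,\R^n)$ are completely metrisable and a completely metrisable subspace is a $G_\delta$ set.

(b) Completeness cannot be replaced by properness. Every nonflat immersion is homotopic to a proper one (Vrhovnik \cite{V}), and proper immersions exist in families (Alarc\'on and Forstneri\v c \cite{AF26}). However, the proper immersions are dense \cite[Section 3.10]{AFL} and meagre \cite[Corollary 1.5]{generic}, so they do not form a $G_\delta$ set.

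(c) We do not know whether the flux can also be controlled in Theorem \ref{th:flat}. Our argument does not give this, because flat maps are critical points of the complex period map when $b_1(M)>0$.
\end{remark}

The closest result to Theorem \ref{th:type}(a) that we know of is in the recent preprint \cite{MS}: for maps from a Stein manifold to an Oka manifold, the inclusion of holomorphic into continuous maps is homotopic to a homeomorphism. That statement involves neither periods nor completeness, and we do not use it. Theorems \ref{th:main} and \ref{th:flat} resemble the negligibility theorems for Hilbert manifolds \cite{BP}. Those do not apply here, since our spaces are not locally contractible when $b_1(M)=\infty$.

The core of the paper is Section \ref{sec:towers}, where we prove a uniqueness theorem for inverse limits that have a Montel property and a Runge property. In Sections \ref{sec:minimal} and \ref{sec:formal} we verify its hypotheses for minimal surfaces, using results from \cite{AL,FL}, and for smooth maps into $\A$. This splits off a factor $\R^\N$ from the space of immersions in such a way that every incomplete immersion corresponds to a bounded sequence. In Section \ref{sec:deletion} we show that such a set can be deleted. The results stated above are proved in Section \ref{sec:proof}.

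\section{A uniqueness theorem for towers}\label{sec:towers}

From now on, maps are continuous, $I=[0,1]$, and $P$ denotes a compact metrisable space with a closed, possibly empty, subspace $Q$. For maps defined on $P$, we write $a^k\to a$ if together they define a continuous map on $(\N\cup\{\infty\})\times P$. This implies uniform convergence in every continuous pseudometric on the target.

By a \emph{$k_\omega$-space} we mean a Hausdorff space that is the direct limit of an increasing sequence of compact metrisable subspaces, called its pieces. Every compact subset lies in a piece, and continuity of a map or a homotopy can be checked on the pieces.

Fix the following data for $j\ge0$: compact polyhedra $\Gamma_j$, each a subpolyhedron of the next, and finite-dimensional real vector spaces $H_j$ with linear surjections $H_j\to H_{j-1}$. Give $C_j=\Cscr(\Gamma_j,\A)$ the supremum metric defined by a complete Riemannian metric on $\A$. The restriction map $C_j\to C_{j-1}$ is a Hurewicz fibration. As its base is metrisable, it has a \emph{regular} lifting function, that is, one that lifts constant paths to constant paths. All bonding maps are denoted by $r$, and all spaces with index $-1$ in a tower are points.

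\begin{definition}
A \emph{Montel tower} is a sequence of $k_\omega$-spaces $X_j$, $j\ge0$, with maps $r\colon X_j\to X_{j-1}$ and with maps $\pi\colon X_j\to H_j$ and $\iota\colon X_j\to C_j$ commuting with $r$, such that the following hold for all $j$ and all $(P,Q)$.
\begin{enumerate}[\rm (T1)]
\item $X_j$ has a continuous metric $d_j$ such that $r$ takes $d_j$-Cauchy sequences to sequences that converge in the topology of $X_{j-1}$.
\item $\iota\colon X_j\to C_j$ is a weak homotopy equivalence.
\item If $a\colon Q\to X_j$ and $c\colon P\to H_j$ satisfy $\pi a=c|_Q$, then $a$ extends to a neighbourhood of $Q$ so that $\pi a=c$ there.
\item Let $a\colon P\to X_j$. Let $b\colon P\times I\to X_{j-1}$ and $c\colon P\times I\to H_j$ be homotopies rel $Q$, starting at $ra$ and $\pi a$, with $\pi b=rc$. Then there are homotopies $a^k\colon P\times I\to X_j$ rel $Q$, starting at $a$, with $\pi a^k=c$ and $ra^k\to b$.
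\item If $a\colon P\to X_j$ is injective on $Q$, there are injective maps $a^k\to a$ with $a^k=a$ on $Q$ and $\pi a^k=\pi a$.
\end{enumerate}
A homotopy is \emph{vertical} if $\pi$ is constant along its tracks. A closed set $Z\subset X_j$ is \emph{thin} if the following holds. Whenever $a\colon P\to X_j$, $T\subset P$ is closed, and $a(Q\cap T)\cap Z=\varnothing$, there are vertical homotopies $a^k$ rel $Q$, starting at $a$, such that $a^k_1(T)\cap Z=\varnothing$ and $ra^k$ converges to the constant homotopy $ra$.
\end{definition}

We write $x_j$ for the $j$-th component of a point $x$ in an inverse limit.

\begin{theorem}\label{th:towers}
Let $(X_j)$ and $(Y_j)$ be Montel towers for the same data, with inverse limits $X$ and $Y$. Let $Z_j\subset X_j$ and $Z_j'\subset Y_j$ be thin, and let $\epsilon>0$. There are homeomorphisms $\Phi\colon X\to Y$ and $\phi_j\colon X_j\to Y_j$ such that:
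\begin{enumerate}[\rm (a)]
\item $\pi\Phi=\pi$ as maps $X\to\varprojlim H_j$.
\item $\iota\Phi$ and $\iota$ are homotopic as maps $X\to\varprojlim C_j$.
\item $\phi_j(Z_j)\cap Z_j'=\varnothing$ for all $j$.
\item $d_j(\Phi(x)_j,\phi_j(x_j))\le\epsilon$ and $d_j(\phi_j^{-1}(\Phi(x)_j),x_j)\le\epsilon$ for all $x$ and $j$.
\end{enumerate}
\end{theorem}

We obtain each $\phi_j$ by a controlled version of the back-and-forth method used by Sakai \cite{Sakai} for manifolds modelled on direct limits of Hilbert cubes. We pass to the limit with the following variant of Brown's approximation theorem \cite{Brown}.

\begin{lemma}\label{lem:limit}
Let $N_j$, $j\ge0$, be spaces with continuous metrics $\rho_j$. Let $r,r'\colon N_{j+1}\to N_j$ be continuous $1$-Lipschitz maps that take Cauchy sequences to convergent sequences. Suppose that $\rho_j(rx,r'x)\le\epsilon_j$ on $N_{j+1}$, where $\sum\epsilon_j<\infty$. Then
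\[
 \Phi(x)_i=\lim_{j\to\infty}(r')^{j-i}x_j
\]
defines a homeomorphism $\varprojlim(N_j,r)\to\varprojlim(N_j,r')$, and $\rho_i(\Phi(x)_i,x_i)\le\sum_{j\ge i}\epsilon_j$.
\end{lemma}

\begin{proof}
The terms with indices $j$ and $j+1$ are at distance at most $\rho_j(rx_{j+1},r'x_{j+1})\le\epsilon_j$. The sequence at level $i+1$ is therefore Cauchy, so its image at level $i$ converges. Hence $\Phi$ is well defined and satisfies the estimate.

As a uniform limit, $x\mapsto\Phi(x)_{i+1}$ is continuous into the metric space $(N_{i+1},\rho_{i+1})$. The map $r'\colon(N_{i+1},\rho_{i+1})\to N_i$ is continuous, as one sees by interlacing a convergent sequence with its limit. Thus $\Phi$ is continuous.

Define $\Psi$ by interchanging $r$ and $r'$. For $j\ge i$,
\[
 \rho_i(\Psi\Phi(x)_i,x_i)\le\rho_j(\Psi\Phi(x)_j,x_j)\le2\sum_{k\ge j}\epsilon_k .
\]
So $\Psi\Phi$ is the identity, and by symmetry so is $\Phi\Psi$.
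\end{proof}

Set $\epsilon_j=2^{-j-1}\epsilon$. Once $\phi_0,\ldots,\phi_j$ have been chosen, we define a continuous metric $\rho_j$ on $Y_j$ as the sum of $d_j$ and four pullbacks: that of $d_j$ by $\phi_j^{-1}$, that of the metric of $C_j$ by $\iota$, and those of $\rho_{j-1}$ by $r$ and by $\phi_{j-1}r\phi_j^{-1}$.

\begin{lemma}\label{lem:level}
There are homeomorphisms $\phi_j\colon X_j\to Y_j$ and homotopies $\Theta_j\colon X_j\times[0,j+1]\to C_j$ from $\iota$ to $\iota\phi_j$ such that, for all $j\ge0$ and $x\in X_j$:
\begin{enumerate}[\rm (A$_j$)]
\item $\pi\phi_j=\pi$ and $\phi_j(Z_j)\cap Z_j'=\varnothing$.
\item $\rho_{j-1}(r\phi_j(x),\phi_{j-1}(rx))<\epsilon_{j-1}$.
\item $r\Theta_j(x,s)=\Theta_{j-1}(rx,s)$ for $s\le j$, and $r\Theta_j(\{x\}\times[j,j+1])$ has diameter less than $\epsilon_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:towers} assuming Lemma \ref{lem:level}]
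Identify $X_j$ with $Y_j$ by $\phi_j$ and apply Lemma \ref{lem:limit}. This gives a homeomorphism $\Phi$ satisfying (a), (c), and (d).

For $x\in X$ and $s\ge0$, the points $\Theta_j(x_j,s)$, $j+1\ge s$, are compatible by (C$_j$). They define a map $\Theta\colon X\times[0,\infty)\to\varprojlim C_j$ starting at $\iota$. If $i<j$ and $s\in[j,j+1]$, then on $\Gamma_i$ both $\Theta(x,s)$ and $\iota\Phi(x)$ are within $\epsilon_{j-1}$ of $\iota\phi_j(x_j)$. Hence $\Theta$ extends continuously to $s=\infty$ by $\iota\Phi$, which proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
We first note a consequence of (T3), valid for any space over $H_j$ with that property.
\begin{itemize}
\item[($\star$)] If $a^k\to a$, $a^k=a$ on $Q$, and $\pi a^k=\pi a$, then for large $k$ there are vertical homotopies rel $Q$ from $a$ to $a^k$ that converge to the constant homotopy.
\end{itemize}
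Indeed, on $(\N\cup\{\infty\})\times P\times I$ these homotopies are prescribed on the closed set where $k=\infty$, $p\in Q$, or $t\in\{0,1\}$. Any neighbourhood of this set contains all points with large $k$.

At level $-1$ there is nothing to choose. Suppose that $\phi_{j-1}$ and $\Theta_{j-1}$ are given. Set
\[
 B=\{(y,h)\in Y_{j-1}\times H_j:\pi y=rh\},\qquad
 E=\{(y,h,g)\in B\times C_j:\iota y=rg\},
\]
and let $\pi$ denote the projection to $H_j$ on both spaces. Both satisfy (T3). For $B$ this follows from (T3) for $Y_{j-1}$. For $E$, first extend $y$ to a compact neighbourhood $N$ of $Q$. Then $g$ is prescribed on $(Q\times\Gamma_j)\cup(N\times\Gamma_{j-1})$, and it extends to a neighbourhood of this set because $\A$ is a manifold.

The projection $E\to B$ is a pullback of $C_j\to C_{j-1}$, so it has a regular lifting function. The projection $E\to C_j$ is the pullback of the weak equivalence $B\to C_{j-1}$ along a fibration, so it is a weak equivalence.

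Lift the homotopy $\Theta_{j-1}(rx,s)$ to $\Theta_j\colon X_j\times[0,j]\to C_j$, starting at $\iota$. Define $e_X\colon X_j\to E$ and $e_Y\colon Y_j\to E$ by
\[
 e_X(x)=(\phi_{j-1}(rx),\pi x,\Theta_j(x,j)),\qquad e_Y(y)=(ry,\pi y,\iota y).
\]
By (T2), both are weak equivalences. The \emph{size} of a homotopy $P\times I\to E$ will mean the largest $\rho_{j-1}$-diameter of the $Y_{j-1}$-component of a track.

\begin{claim}\label{cl:soft}
Let $e\colon W\to E$ be $e_X$ or $e_Y$. Let $a\colon Q\to W$ and $\tau\colon P\to E$ satisfy $ea=\tau|_Q$, and let $\delta>0$. Then there are an extension $\tilde a\colon P\to W$ of $a$ and a vertical homotopy rel $Q$ from $\tau$ to $e\tilde a$ of size less than $\delta$.
\end{claim}

\begin{proof}
We first ignore size and verticality. Embed $P$ in the Hilbert cube so that it meets a fixed face exactly in $Q$. By (T3) and Tietze's theorem, $a$ extends to a compact neighbourhood $Q'$ of $Q$ in that face. Likewise, $ea\cup\tau\colon Q'\cup P\to E$ extends to a compact neighbourhood $P'$ in the cube. We can choose $(P',Q')$ to be the product of a finite polyhedral pair and a Hilbert cube. It then has the homotopy extension property and is homotopy equivalent to a finite CW pair. Since $e$ is a weak equivalence, we obtain, after restricting to $P$, an extension $a_0\colon P\to W$ of $a$ and a homotopy $\tau_t$ rel $Q$ from $\tau_0=ea_0$ to $\tau_1=\tau$.

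Let $\beta_t$ be the projection of $\tau_t$ to $B$. By (T4), there are homotopies $a_t^k$ in $W$ rel $Q$, starting at $a_0$, such that the projections $\beta^k_t$ of $ea^k_t$ to $B$ satisfy $\pi\beta^k=\pi\beta$ and $\beta^k\to\beta$. By ($\star$), for large $k$ there is a vertical homotopy $\beta_{t,s}$, $s\in I$, from $\beta_t$ to $\beta_t^k$, rel $(P\times\{0\})\cup(Q\times I)$, of size less than $\delta$. Use the regular lifting function to lift it to $\tau_{t,s}$, with $\tau_{t,0}=\tau_t$.

For each $p\in P$, the paths $t\mapsto\tau_{t,1}(p)$ and $t\mapsto ea_t^k(p)$ start at the same point and have the same projection $\beta^k_t(p)$. With the lifting function, transport their points at time $t$ along the remaining part of this projection. This gives two paths in the fibre over $\beta_1^k(p)$, with a common initial point and with endpoints $\tau_{1,1}(p)$ and $ea_1^k(p)$. They depend continuously on $p$ and are constant for $p\in Q$. Thus $\tau_{1,1}$ is vertically homotopic to $ea_1^k$ rel $Q$ with size zero. Precede this homotopy by $\tau_{1,s}$ and take $\tilde a=a_1^k$.
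\end{proof}

Define a \emph{partial solution} to be a pair $(G,\eta)$ of the following kind.
\begin{itemize}
\item $G\subset X_j\times Y_j$ is compact and disjoint from $Z_j\times Z_j'$, and both projections are injective on $G$.
\item $\eta\colon G\times I\to E$ is a vertical homotopy from $(x,y)\mapsto e_X(x)$ to $(x,y)\mapsto e_Y(y)$ of size less than $\epsilon_{j-1}$.
\end{itemize}
We show that every partial solution extends to one whose projection to $X_j$ contains a given compact set $D$.

View $G$ as the graph of an embedding $a\colon Q\to Y_j$, where $Q\subset X_j$, and let $P=Q\cup D$. Set $\eta=e_X$ on $P\times\{0\}$. By (T3), $\eta$ extends vertically to $N\times I$ for a compact neighbourhood $N$ of $Q$ in $P$. If $N$ is small, the size remains less than $\epsilon_{j-1}$. Replace $\eta(p,t)$ by $\eta(p,\chi(p)t)$, where $\chi\colon P\to I$ equals $1$ on $Q$ and has support in the interior of $N$. Now $\eta$ is defined on $P\times I$, and $\eta_1=e_Ya$ on $Q$.

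Next we take three steps, all rel $Q$. First, we extend $a$ to $P$ by Claim \ref{cl:soft} with $\tau=\eta_1$. Second, since $Z_j'$ is thin, we deform $a$ so that $a(P\cap Z_j)\cap Z'_j=\varnothing$. Third, by (T5) and ($\star$), we deform $a$ to an injective map, so slightly that this disjointness persists. Together the steps give a vertical homotopy $\eta'$ rel $Q$, of arbitrarily small size, from $\eta_1$ to $e_Ya$.

Choose $\lambda\colon P\to[0,\frac12]$ with zero set $Q$. Run $\eta(p,\cdot)$ during $[0,1-\lambda(p)]$ and $\eta'(p,\cdot)$ during $[1-\lambda(p),1]$. The result is continuous because $\eta'$ is stationary on $Q$. It agrees with $\eta$ on $Q\times I$, and its size is less than $\epsilon_{j-1}$ if $\eta'$ is small enough. With the graph of $a$, it is the desired extension.

The same argument applies with $X_j$ and $Y_j$ interchanged. Start with the empty partial solution and extend it alternately over the pieces of $X_j$ and of $Y_j$. The union is the graph of a bijection $\phi_j$. Both $\phi_j$ and its inverse are continuous on pieces, so $\phi_j$ is a homeomorphism. We also obtain a vertical homotopy $\eta$ from $e_X$ to $e_Y\phi_j$, each track of which has size less than $\epsilon_{j-1}$. This gives (A$_j$) and (B$_j$). Defining $\Theta_j$ on $[j,j+1]$ by the $C_j$-component of $\eta$ gives (C$_j$).
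\end{proof}

\section{The tower of minimal surfaces}\label{sec:minimal}

Exhaust $M$ by smoothly bounded, connected, $\Oscr(M)$-convex compact domains $K_j$, $j\ge0$, with $K_j\subset\mathring K_{j+1}$. Fix $x_0\in\mathring K_0$ and take $\Gamma_j=K_j$. We treat two cases together.
\begin{itemize}
\item \emph{Case I.} $X=\CMInf(M,\R^n)$, $H_j=H^1(K_j,\R^n)$, and $\pi=\Flux$.
\item \emph{Case II.} $X=\CMI(M,\R^n)$ and $H_j=0$.
\end{itemize}
The restriction maps $H_j\to H_{j-1}$ are surjective by $\Oscr(M)$-convexity.

Let $X_j$ be the set of germs along $K_j$ of conformal minimal immersions into $\R^n$, nonflat in Case I. Let $r$ be restriction and $\iota(u)=\psi(u)|_{K_j}$. In Case II, set $\nu_j(u)=\min_{K_j}|\psi(u)|$. In Case I, let $\nu_j(u)$ be the smaller of this number and $\max_{x,y\in K_0}|\psi(u)(x)\wedge\psi(u)(y)|$.

Take a decreasing basis $U_m$ of regular open neighbourhoods of $K_j$. The $m$-th piece of $X_j$ consists of the germs of conformal harmonic maps $u\colon U_m\to\R^n$ with $|u|\le m$ and $\nu_j(u)\ge1/m$. By Montel's theorem, it is compact for locally uniform convergence on $U_m$. By the identity principle, this topology agrees on the piece with uniform convergence on $K_j$. Give $X_j$ the direct limit topology. Then a map $P\to X_j$ is the same as a continuous family of immersions on some common neighbourhood of $K_j$. Moreover, $\varprojlim X_j=X$ as topological spaces.

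\begin{proposition}\label{pr:minimal}
In both cases, $(X_j)$ is a Montel tower with the metrics
\[
 d_j(u,v)=\max_{K_j}|u-v|+|\nu_j(u)^{-1}-\nu_j(v)^{-1}|,
\]
and the sets
\[
 Z_j=\{u\in X_j: u\text{ is not full, or }\dist_u(x_0,bK_j)\le j\}
\]
are thin. Here $\dist_u$ is the intrinsic distance induced by $u$.
\end{proposition}

We shall use three known results.
\begin{enumerate}[\rm (R1)]
\item For every open Riemann surface $U$, the map $\psi\colon\CMInf(U,\R^n)\to\Cscr(U,\A)$ is a weak homotopy equivalence \cite[Theorem 1.2]{FL}.
\smallskip
\item Every map $u\colon P\to\CMInf(U,\R^n)$ admits a flux-preserving homotopy $u^t$ rel $Q$, arbitrarily small on a given compact subset of $U$, such that $u^1_p$ is complete for $p\notin Q$ \cite[Theorem 1.1]{AL}.
\smallskip
\item Let $K\subset\mathring L$ be smoothly bounded $\Oscr(M)$-convex compact domains. Let $u^t_p$, $(p,t)\in P\times I$, be a homotopy rel $Q$ of nonflat conformal minimal immersions on $K$ whose initial family $u^0_p$ extends to such a family on $L$. Let $F^t_p\in H^1(L,\R^n)$ be a homotopy rel $Q$ with $F_p^0=\Flux(u_p^0)$ and $F^t_p|_K=\Flux(u^t_p)$. Then $u_p^t$ can be approximated uniformly on $K\times P\times I$ by homotopies rel $Q$ of nonflat conformal minimal immersions on $L$ that start at $u_p^0$ and have flux $F_p^t$.
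\end{enumerate}
Statement (R3) is \cite[Lemma 3.1]{AL} when $L\setminus\mathring K$ has Euler characteristic $0$ or $-1$. The general case follows by attaching one handle at a time.

We also need two lemmas. The first is a form of the period dominating sprays of \cite{AF14}. Write $\mathfrak g=\mathfrak{so}(n,\C)$. Let $\Per(f)$ be the class of $f\theta$ in $H^1(K_j,\C^n)$ in Case I, and the real part of this class in Case II.

\begin{lemma}\label{lem:periods}
Let $f_p$, $p\in P$, be a continuous family of holomorphic maps from a connected neighbourhood of $K_j$ to $\A$, nonflat in Case I. There are $\delta>0$ and a continuous family $\xi_{p,\eta}\in\Oscr(M,\mathfrak g)$, $p\in P$, $|\eta|<\delta$, such that $\xi_{p,0}=0$ and
\[
 \Per(\exp(\xi_{p,\eta})f_p)=\Per(f_p)+\eta .
\]
\end{lemma}

\begin{proof}
We show that the real-linear map $\xi\mapsto\Per(\xi f_p)$ on $\Oscr(M,\mathfrak g)$ is surjective. Choose a homology basis of Jordan curves $\gamma_i\subset\mathring K_j$ that meet only in one point and have $\Oscr(M)$-convex union \cite[Lemma 1.12.10]{AFL}. By Mergelyan's theorem, we may allow $\xi$ to be any continuous map on this union. Note that $\mathfrak gz=z^\perp:=\{v:v\cdot z=0\}$ for $z\ne0$. Concentrate $\xi$ near a point $x\in\gamma_i$ other than the common point. As the image is closed, it contains every class with period in $f_p(x)^\perp$ on $\gamma_i$ and zero on the other curves, or the real part of this class in Case II.

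In Case I, $f_p$ takes two nonproportional values on $\gamma_i$, and the corresponding hyperplanes span $\C^n$. In Case II, $\Re(z^\perp)=\R^n$ for each $z\in\A$: a real vector annihilating $z^\perp$ is a multiple of $z$, hence null, hence zero. This proves surjectivity.

By compactness, one finite-dimensional space of maps $\xi$ suffices for all $p$. Apply the inverse function theorem, with parameter $p$, on the orthogonal complement of the kernel in this space.
\end{proof}

\begin{lemma}\label{lem:gp}
Every map $a\colon P\to X_j$ admits a vertical homotopy $a^s$ rel $Q$, $s\in[0,s_0]$, with $a^0=a$, such that for $s>0$:
\begin{enumerate}[\rm (a)]
\item $a^s(p)$ is full for all $p\notin Q$.
\item $a^s(p)\ne a^s(p')$ whenever $p\ne p'$ are not both in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'\Subset U$ be regular neighbourhoods of $K_j$ such that the family is defined on $U$, and write $f_p=\psi(a(p))$. We shall introduce singularities in $U\setminus\overline{U'}$.

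For $z\ne0$, the vectors $v\in\A$ with $z\cdot v\ne0$ span $\C^n$. By compactness, there are $v_1,\ldots,v_N\in\A$ and distinct points $y_1,\ldots,y_N$, close to one point of $U\setminus\overline{U'}$, such that
\begin{equation}\label{eq:span}
 (f_p(y_m)\cdot v_m)v_m,\quad m=1,\ldots,N,\quad\text{span $\C^n$ for every }p\in P.
\end{equation}
Choose real unit vectors $w_m$ with $w_m\cdot v_m=0$, and define $\xi_m\in\mathfrak g$ by
\[
 \xi_mz=(z\cdot v_m)w_m-(z\cdot w_m)v_m .
\]
Then $\xi_m^2z=-(z\cdot v_m)v_m$ and $\xi_m^3=0$. Let $h_m$ be a meromorphic function on $M$ whose only pole is $y_m$, and let $\chi\colon P\to I$ have zero set $Q$.

Next, take distinct points $x_i\in U\setminus\overline{U'}$, $i\ge1$, different from the $y_m$ and without accumulation in $U$. Let $g_i$ be meromorphic on $M$ with its only pole at $x_i$. Scale these functions so that on each compact subset of $U$ we have $|g_i|\le2^{-i}$ for large $i$. Choose functions $\chi_i\colon P\to I$ that vanish on $Q$ and separate any two points that are not both in $Q$. Set $g_p=\sum_i\chi_i(p)g_i$ and
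\[
 f_p^s=e^{sg_p}\exp(\zeta_{p,s})\prod_{m=1}^N\exp\big(s\chi(p)h_m\xi_m\big)\,f_p .
\]
Here $\zeta_{p,s}\in\Oscr(M,\mathfrak g)$ is chosen so that $\Per(f_p^s)=\Per(f_p)$. For small $s$, it is provided by Lemma \ref{lem:periods}, applied on $U'$ to the family without the factor $\exp(\zeta_{p,s})$. It depends continuously on $(p,s)$ and vanishes if $s=0$ or $p\in Q$. Integrating $\Re(f^s_p\theta)$ on $U'$, with the original value at $x_0$, gives a vertical homotopy $a^s$ rel $Q$.

Let $s>0$ and $p\notin Q$. The map $e^{-sg_p}f_p^s$ is meromorphic on $U$. At $y_m$, its quotient by $h_m^2$ tends to a nonzero multiple of $A\xi_m^2A'f_p(y_m)$, where the matrices $A$ and $A'$ tend to the identity as $s\to0$, uniformly in $p$. By \eqref{eq:span}, these limits span $\C^n$ if $s$ is small. The identity principle now gives (a).

Near $x_i$, the map $e^{-sg_p}f_p^s$ is holomorphic and has no zeros. If $a^s(p)=a^s(p')$, it follows that $e^{s(g_p-g_{p'})}$ is bounded near $x_i$. Hence $g_p-g_{p'}$ has no pole there, so $\chi_i(p)=\chi_i(p')$ for all $i$. This gives (b).
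\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:minimal}]
(T1) A $d_j$-Cauchy sequence converges uniformly on $K_j$, and $\nu_{j-1}\ge\nu_j$ is bounded away from zero on it. Its restriction therefore lies in one piece of $X_{j-1}$ and converges there.

(T2) In Case I, each compact family in $X_j$ comes from $\CMInf(U_m,\R^n)$ for some $m$. By (R1), each of these spaces maps to $C_j$ by a weak equivalence, so $X_j$ does too. In Case II, Lemma \ref{lem:gp}(a) shows that the inclusion of the nonflat germs into $X_j$ is a weak equivalence.

(T3) Let $a\colon Q\to X_j$ be defined on $U$, and let $U'\Subset U$ be regular neighbourhoods of $K_j$. By Dugundji's theorem, $q\mapsto\psi(a(q))$ extends to a family $f_p\in\Oscr(U,\C^n)$, $p\in P$. For each $q\in Q$ there is $v\in\Oscr(U,\C^n)$ with $f_q\cdot v=1$, since $U$ is Stein. A partition of unity gives a continuous family $v_p$ with $|f_p\cdot v_p-1|<\frac12$ on $\overline{U'}$ for $p$ near $Q$. For $p$ close enough to $Q$, the equation
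\[
 f_p\cdot f_p+2\lambda\,f_p\cdot v_p+\lambda^2\,v_p\cdot v_p=0
\]
has a unique small solution $\lambda_p$. It is holomorphic on $U'$, continuous in $p$, and zero for $p\in Q$. For $p$ near $Q$, the maps $f_p+\lambda_pv_p$ thus take values in $\A$, and they are nonflat in Case I. Use Lemma \ref{lem:periods} to make their real periods zero and, in Case I, their imaginary periods $c(p)$. Then integrate, extending the values at $x_0$ by Tietze's theorem.

(T4) In Case I, apply (R3) with $K$ and $L$ slightly larger than $K_{j-1}$ and $K_j$. For $j=0$, let $K$ be a small disc and use the constant homotopy on it.

In Case II, we may assume that $j\ge1$. Let $a^s$ be given by Lemma \ref{lem:gp} with $Q$ replaced by $\varnothing$, and set $A=(P\times\{0\})\cup(Q\times I)$. By (T3), for small $s\ge0$ there are maps $b^s\colon P\times I\to X_{j-1}$, jointly continuous, with $b^0=b$ and $b^s(p,t)=ra^s(p)$ on $A$. By Lemma \ref{lem:gp}, applied relative to the set where $s=0$ or $(p,t)\in A$, we may assume that $b^s$ consists of nonflat germs for $s>0$.

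Take $s_k\searrow0$. Since $H^1(K_j,\R^n)\to H^1(K_{j-1},\R^n)$ is surjective, the flux of $b^{s_k}$ lifts as required in (R3). We obtain homotopies $\tilde a^k$ rel $Q$ in $X_j$, starting at $a^{s_k}$, that are within $1/k$ of $b^{s_k}$ on a fixed neighbourhood of $K_{j-1}$. Extend them to $t\in[-s_k,0]$ by $\tilde a^k(p,t)=a^{s_k+t}(p)$, and set
\[
 a^k(p,t)=\tilde a^k\big(p,\chi_k(p,t)(t+s_k)-s_k\big),\qquad \chi_k=\min\{1,k\,\dist(\cdot,A)\}.
\]
Then $a^k(p,t)=a(p)$ on $A$. The time parameter is changed only within distance $1/k$ of $A$, where it is decreased and where $b(p,\cdot)$ is almost constant on $[0,t]$. Hence $ra^k\to b$.

(T5) follows from Lemma \ref{lem:gp}(b).

It remains to show that the closed set $Z_j$ is thin. Let $a$ and $T$ be as in the definition. Let $K'\subset\mathring K_j$ be a compact neighbourhood of $K_{j-1}$, or of $x_0$ if $j=0$. It suffices to find a suitable homotopy that is arbitrarily small on $K'$. By Lemma \ref{lem:gp}, we may assume that $a(p)$ is full for $p\notin Q$. The compact set $T'=T\cap a^{-1}(Z_j)$ is disjoint from $Q$. Choose a compact neighbourhood $P'\subset P\setminus Q$ of $T'$, and let $Q'$ be its boundary in $P$.

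Apply (R2) to $(P',Q')$ on the open Riemann surface $\mathring K_j$, with approximation on $K'$, to obtain a homotopy $u^t_p$. For $p\in T\cap P'$, either $u^1_p$ is complete, or $u_p^1=a(p)\notin Z_j$. By compactness, removing a narrow enough collar from $K_j$ gives a domain $K''\supset K'$ with
\[
 \dist_{u_p^1}(x_0,bK'')>j\quad\text{for all }p\in T\cap P'.
\]
Using (R3), approximate $u_p^t$ on a neighbourhood of $K''$ by a flux-preserving homotopy in $X_j$ rel $Q'$ that starts at $a|_{P'}$. Extend it to be stationary outside $P'$. If both approximations are close enough, fullness and the last inequality persist, so the final map takes $T$ into $X_j\setminus Z_j$.
\end{proof}

\section{The tower of formal solutions}\label{sec:formal}

We keep the data of Section \ref{sec:minimal}. Let $V=\{z\in\A:|z|=1\}\cong V_2(\R^n)$. Identify $\A$ with $V\times\R\subset\R^{2n+1}$ by $z\mapsto(z/|z|,\log|z|)$, and give it the product metric. Let $\varpi$ be the nearest point retraction onto $V\times\R$ from a tubular neighbourhood of small constant radius. Set
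\[
 Y_j=\Cscr^{j,1}(K_j,V\times\R)\times\R^{j+1}\times H_j ,
\]
with coordinates $t_0,\ldots,t_j$ on $\R^{j+1}$ and the obvious maps $r$, $\pi$, and $\iota$. The $\Cscr^{j,1}$ norm is the largest of the essential suprema of the derivatives of order at most $j+1$. The $m$-th piece of $Y_j$ is the set where all three components have norm at most $m$, with uniform convergence in the first component. By the Arzel\`a--Ascoli theorem, the pieces are compact, and uniform convergence agrees with $\Cscr^j$ convergence on them. With $H=\varprojlim H_j$, we have
\begin{equation}\label{eq:Y}
 \varprojlim Y_j=\Cscr^\infty(M,\A)\times\R^\N\times H .
\end{equation}

\begin{proposition}\label{pr:formal}
With the metrics $d_j$ given by the sum of the $\Cscr^j$ norm and the Euclidean norms, $(Y_j)$ is a Montel tower. The sets $Z_j'=\{|t_j|\ge1\}$ are thin.
\end{proposition}

\begin{proof}
The Euclidean factors cause no difficulty in (T1)--(T5), so we consider only the first factor. Property (T1) holds because a $\Cscr^j$-Cauchy sequence converges uniformly and is bounded in $\Cscr^{j-1,1}$. For (T3), extend into a ball of $\Cscr^{j,1}(K_j,\R^{2n+1})$ by Dugundji's theorem and apply $\varpi$.

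Extension across $bK_j$ followed by mollification gives bounded linear operators $R_k\colon\Cscr^0(K_j)\to\Cscr^{j+1}(K_j)$. They converge strongly to the identity on $\Cscr^0$ and, for $j\ge1$, are uniformly bounded on $\Cscr^{j-1,1}$.

For (T2), let $g\colon P\to C_j$ restrict to a map $a\colon Q\to Y_j$. Extend $a$ to a map $\hat a$ from $P$ into a ball of $\Cscr^{j,1}(K_j,\R^{2n+1})$. For large $k$, the map $\varpi(\hat a+R_k(g-\hat a))$ extends $a$ in $Y_j$ and is homotopic to $g$ rel $Q$.

For (T4), we may assume that $j\ge1$. Let $\mathcal E$ be a linear extension operator from $K_{j-1}$ to $K_j$ that is bounded on $\Cscr^0$ and on $\Cscr^{j-1,1}$. Take a fine subdivision $(s_i)$ of $I$ and define
\[
 \tilde b_0=a,\qquad \tilde b_t=\varpi\big(\tilde b_{s_i}+\mathcal E(b_t-b_{s_i})\big),\quad t\in[s_i,s_{i+1}].
\]
This homotopy extends $b$ to $K_j$, is stationary on $Q$, and is bounded in $\Cscr^{j-1,1}$. For large $k$, the homotopies $a^k_t=\varpi(a+R_k(\tilde b_t-a))$ are as required.

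For (T5), let $R>0$ bound the $\Cscr^{j,1}$ norms of the $\R$-components of the maps $a(p)$. Choose smooth functions $\beta_i$ on $K_j$ with disjoint supports, $\Cscr^{j,1}$ norm $1$, and $\sup|\beta_i|\to0$. Choose $\chi_i\colon P\to I$ vanishing on $Q$ such that, for $p\ne p'$ not both in $Q$, we have $|\chi_i(p)-\chi_i(p')|=1$ for infinitely many $i$. Define $a^k(p)$ by adding $3R\sum_{i\ge k}\chi_i(p)\beta_i$ to the $\R$-component of $a(p)$. Then $a^k\to a$ within one piece. For $p,p'$ as above, the $\Cscr^{j,1}$ distance from $a^k(p)$ to $a^k(p')$ is at least $3R-2R>0$.

Finally, let $a$ and $T$ be as in the definition of thinness. Choose $\chi\colon P\to I$ equal to $1$ on $Q$ and to $0$ on $T\cap a^{-1}(Z_j')$, and deform $t_j$ linearly to $\chi t_j$. This does not change $ra$, so $Z_j'$ is thin.
\end{proof}

Next we compare smooth and continuous maps. Recall the Anderson--Kadec theorem: all separable infinite-dimensional Fr\'echet spaces are homeomorphic \cite[Chapter VI]{BP}.

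\begin{lemma}\label{lem:smooth}
The map $\Cscr^\infty(M,\A)\times\R^\N\to\Cscr(M,\A)$, $(g,t)\mapsto g$, is homotopic to a homeomorphism.
\end{lemma}

\begin{proof}
As a regular level set in $\C^n\setminus\{0\}$, the manifold $\A$ is stably parallelisable. Being connected and open, it is parallelisable. Fix an orthonormal framing $T\A=\A\times\R^d$, and let $\delta>0$ be much smaller than the convexity radius. Set
\[
 W=\{(f,g)\in\Cscr(M,\A)\times\Cscr^\infty(M,\A):\dist(f,g)<\delta\text{ at every point}\}.
\]
The two projections $W\to\Cscr(M,\A)$ are homotopic along geodesics. Writing $f=\exp_g(\delta v/(1+|v|))$ gives a homeomorphism
\begin{equation}\label{eq:W1}
 W\cong\Cscr^\infty(M,\A)\times\Cscr(M,\R^d)
\end{equation}
whose first component is $g$.

Define $W_j$ like $W$, but with $g$ given only on $K_j$, and let $W_{-1}=\Cscr(M,\A)$ and $K_{-1}=\varnothing$. Then $W=\varprojlim W_j$. The restriction map $W_j\to W_{j-1}$ has local sections. Indeed, given $(f_0,g_0)$, extend $g_0$ to a smooth map $\tilde g_0$ on $K_j$ within $\delta$ of $f_0$. For nearby $(f,g)$, use $\varpi(\tilde g_0+\mathcal E(g-g_0))$, where $\mathcal E$ is Seeley's extension operator for smooth functions. A partition of unity and the Riemannian centre of mass combine these into a global section $(f,g)\mapsto(f,\sigma(f,g))$.

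Let $L_j$ be the Fr\'echet space of smooth maps $K_j\to\R^d$ that vanish on $K_{j-1}$. The fibre over $w\in W_{j-1}$ consists of the maps $\exp_{\sigma(w)}v$, where $v$ ranges over an open star-shaped neighbourhood of $0$ in $L_j$. Its Minkowski functional $\mu_w(v)$ is continuous in $(w,v)$, because a short geodesic starting inside a $\delta$-ball meets the boundary at most once, and transversally. So $v\mapsto v/(1-\mu_w(v))$ gives a homeomorphism $W_j\cong W_{j-1}\times L_j$ over $W_{j-1}$. In the limit we get a homeomorphism
\begin{equation}\label{eq:W2}
 W\cong\Cscr(M,\A)\times\prod_{j\ge0}L_j
\end{equation}
whose first component is $f$.

By the Anderson--Kadec theorem,
\[
 \Cscr^\infty(M,\R)\times\R^\N\cong\Cscr^\infty(M,\R)\times\Cscr(M,\R^d),\qquad
 \Cscr(M,\R)\times\prod L_j\cong\Cscr(M,\R).
\]
Apply these homeomorphisms to the $\R$-component of $\A=V\times\R$ and compose with \eqref{eq:W1} and \eqref{eq:W2}. Changing the $\R$-component does not affect homotopy classes, so the lemma follows.
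\end{proof}

\section{A deletion lemma}\label{sec:deletion}

Anderson proved that removing a $\sigma$-compact set from $\R^\N$ does not change its topological type; see \cite{BP}. We need a version with parameters and control. A map between subsets of $B\times\R^\N$ or $B\times c_0$ is said to be \emph{over $B$} if it preserves the first component.

\begin{lemma}\label{lem:delete}
Let $B$ be a Polish space, $A$ be an $F_\sigma$ subset of $B\times\R^\N$ contained in $B\times\ell^\infty$, and $\rho$ be a continuous pseudometric on $B\times\R^\N$. There is a homeomorphism $h\colon(B\times\R^\N)\setminus A\to B\times\R^\N$ over $B$ with $\rho(h(z),z)\le1$ for all $z$.
\end{lemma}

We reduce this to the case of one closed set, which we treat by Bessaga's method of incomplete norms \cite{Bessaga}.

\begin{lemma}\label{lem:one}
Let $(B,d)$ be a metric space, $D\subset c_0$ be compact, $Z\subset B\times D$ be closed, and $\rho$ be a continuous pseudometric on $B\times c_0$. There is a homeomorphism $h\colon(B\times c_0)\setminus Z\to B\times c_0$ over $B$ with $\rho(h(z),z)\le1$ for all $z$.
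\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:delete} assuming Lemma \ref{lem:one}]
Write $A=\bigcup_{k\ge1}A_k$, where $A_k$ is closed and lies in $B\times[-m_k,m_k]^\N$. Let $O_0=B\times\R^\N$ and $O_k=O_{k-1}\setminus A_k$. Give each $O_k$ a complete compatible metric $d_k$, with $d_0\ge\rho$. Divide the coordinates of $\R^\N$ into infinitely many infinite blocks. Each block is homeomorphic to $c_0$ by the Anderson--Kadec theorem.

We construct homeomorphisms $\phi_k\colon O_k\to O_0$ over $B$ that change only the first $k$ blocks, together with complete compatible metrics $\rho_k$ on $O_0$. Start with $\phi_0=\mathrm{id}$ and $\rho_0=d_0$. The set $\phi_k(A_{k+1}\cap O_k)$ is closed in $O_0$, and its projection to block $k+1$ is relatively compact. Apply Lemma \ref{lem:one}, with $B$ and all other blocks as the base. It gives a homeomorphism $h_{k+1}$ from the complement of this set onto $O_0$ that moves points by at most $2^{-k-1}$ in $\rho_k$. Set $\phi_{k+1}=h_{k+1}\phi_k$. Let $\rho_{k+1}$ be the sum of $\rho_k$, its pullback by $h_{k+1}^{-1}$, and the pullback of $d_{k+1}$ by $\phi_{k+1}^{-1}$.

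Now apply Lemma \ref{lem:limit} with $N_k=O_0$, $r=h_{k+1}^{-1}$, and $r'=\mathrm{id}$. The maps $\phi_k$ identify the first inverse limit with $\bigcap O_k=O_0\setminus A$, and the second is $O_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
We may assume that $Z\ne\varnothing$ and that $D=\{x:|x_i|\le a_i,\ i\ge1\}$ for some $a\in c_0$. By compactness of $D$ and a partition of unity, there is a continuous function $\epsilon\colon B\to(0,1]$ such that
\begin{equation}\label{eq:control}
 \rho((b,x),(b,x'))\le1\quad\text{if }\dist(x,D)\le\epsilon(b)\text{ and }\|x-x'\|\le\epsilon(b).
\end{equation}
The map
\[
 \sigma(b,x)=(b,\sigma_b(x)),\qquad \sigma_b(x)_i=\frac{(a_i+\epsilon(b))x_i}{1+\|x\|},
\]
is a homeomorphism of $B\times c_0$ onto the open neighbourhood
\[
 \Omega=\{(b,x):\sup_i|x_i|/(a_i+\epsilon(b))<1\}
\]
of $B\times D$. With $L=2(\|a\|+1)$, we have
\begin{equation}\label{eq:lip}
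 \|\sigma_b(x)-\sigma_b(x')\|\le L\|x-x'\|/(1+\|x\|).
\end{equation}

The set $Z'=\sigma^{-1}(Z)$ is closed and its projection to $B$ is proper. Let $\omega(x)=\sup_i2^{-i}|x_i|$ for $x\in\ell^\infty$, and define on $B\times\ell^\infty$
\[
 \delta(b,x)=\inf\{d(b,b')+\omega(x-z):(b',z)\in Z'\}.
\]
By properness, $\delta$ vanishes exactly on $Z'$. For $t\ge0$, set $q(t)_i=\max\{0,1-2^{i-1}t\}$. Then $q$ maps $(0,\infty)$ continuously into the unit ball of $c_0$, whereas $q(0)\notin c_0$. Also, $\omega(q(t)-q(t'))\le\frac12|t-t'|$. With $\kappa=\epsilon/L$, define
\[
 h'(b,x)=\big(b,\,x+\kappa(b)q(\delta(b,x))\big),\qquad (b,x)\in(B\times c_0)\setminus Z'.
\]
For $(b,y)\in B\times c_0$, the map $t\mapsto\delta(b,y-\kappa(b)q(t))$ is a $\frac12$-contraction of $[0,\infty)$. Its fixed point $t(b,y)$ depends continuously on $(b,y)$, and it is positive because $y-\kappa(b)q(0)\notin c_0$. Thus $h'$ is a homeomorphism onto $B\times c_0$, with inverse $(b,y)\mapsto(b,y-\kappa(b)q(t(b,y)))$.

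Let $h=\sigma h'\sigma^{-1}\colon\Omega\setminus Z\to\Omega$. By \eqref{eq:lip}, both $h$ and $h^{-1}$ move $\sigma(b,x)$ by at most $\epsilon(b)/(1+\|x\|)$. This tends to $0$ as $\sigma(b,x)$ approaches the boundary of $\Omega$, so both maps extend continuously by the identity outside $\Omega$. The required estimate follows from \eqref{eq:control}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:flat}]
Choose the exhaustion with $K_0=K$. We use Case I for Theorem \ref{th:main} and Case II for Theorem \ref{th:flat}, so $H=H^1(M,\R^n)$ and $H=0$, respectively.

An immersion $u$ is complete if and only if the increasing sequence $\dist_u(x_0,bK_j)$ is unbounded. Hence the complete immersions form a $G_\delta$ set. Let $X'\subset X$ be any $G_\delta$ set containing $\CMIfc(M,\R^n)$.

Apply Theorem \ref{th:towers} to the towers and thin sets of Propositions \ref{pr:minimal} and \ref{pr:formal}, with $\min\{1,\epsilon/4\}$ in place of $\epsilon$. By \eqref{eq:Y}, we obtain a homeomorphism
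\begin{equation}\label{eq:Phi}
 \Phi\colon X\to\Cscr^\infty(M,\A)\times\R^\N\times H,
\end{equation}
whose last component is the flux in Case I. If $u\in X\setminus X'$, then $u$ is incomplete or not full, so its germ $u_j$ lies in $Z_j$ for all large $j$. By Theorem \ref{th:towers}(c) and (d), $|t_j(\Phi(u))|<2$ for these $j$. Thus $\Phi$ takes the $F_\sigma$ set $X\setminus X'$ into $\Cscr^\infty(M,\A)\times\ell^\infty\times H$.

Choose a bounded compatible metric $d$ on $X$ such that $d(u,v)\le1$ implies $|u-v|\le\epsilon/4$ on $K$. On $X\times(0,1]$, consider the continuous pseudometric
\[
 \rho\big((u,t),(u',t')\big)=\sup_{v\in X}\big|d(u,v)/t-d(u',v)/t'\big| .
\]
It equals $d(u,u')/t$ when $t=t'$. In the coordinates \eqref{eq:Phi}, apply Lemma \ref{lem:delete} with
\[
 B=\Cscr^\infty(M,\A)\times H\times(0,1],\qquad A=(X\setminus X')\times(0,1].
\]
The inverse of the resulting map is a homeomorphism
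\[
 X\times(0,1]\to X'\times(0,1],\qquad (u,t)\mapsto(S^t(u),t).
\]
It preserves the $H$-component and satisfies $d(S^t(u),u)\le t$. By this estimate, both it and its inverse extend continuously to $t=0$ by the identity. Moreover, $|S^t(u)-u|\le\epsilon/4$ on $K$. In Case II, this proves Theorem \ref{th:flat}.

In Case I, for $F\in H_K$, let $T_F\colon X\to X$ be translation by $F$ in the last factor of \eqref{eq:Phi}. It adds $F$ to the flux, and its inverse is $T_{-F}$. Since $F|_{K_0}=0$, the points $\Phi(T_Fu)$ and $\Phi(u)$ have the same component in $Y_0$. Theorem \ref{th:towers}(d) with $j=0$ gives $|T_Fu-u|\le\epsilon/2$ on $K$. Hence the maps $S_F^t=S^t\circ T_F$ satisfy (i)--(v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:type}]
Use Case II for (a) and Case I for (b). Composing $\Phi$ with the homeomorphism of Lemma \ref{lem:smooth} gives a homeomorphism $X\to\Cscr(M,\A)\times H$. Its first component is homotopic to $\psi$ by Theorem \ref{th:towers}(b), and its second is the flux in Case I. Precompose it with $(S^1)^{-1}\colon X'\to X$. This homeomorphism preserves the $H$-component, and the maps $S^t\circ(S^1)^{-1}$ join it to the inclusion.
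\end{proof}

\begin{proof}[Proof of Corollary \ref{co:class}]
By Theorem \ref{th:flat}, we may work with $\CMI(M,\R^n)$. Let $b=b_1(M)$. Choose the exhaustion so that $K_0$ is a disc and $K_j$ is obtained from $K_{j-1}$ by attaching a collar and, if $j\le b$, one $1$-handle. Let $\Gamma_j$ now be a bouquet of $\min\{j,b\}$ circles. There are homotopy equivalences $\gamma_j\colon\Gamma_j\to K_j$, each extending the previous one. With $\iota(u)=\psi(u)\circ\gamma_j$, the tower of Case II is a Montel tower for data that depend only on $b$. By Theorem \ref{th:towers}, with empty thin sets, the homeomorphism type of its limit depends only on $b$ and $n$.

If $b=0$, then $C_j=\A$. The spaces $V\times\Cscr^{j,1}(K_j,\R)$, with $\iota$ the projection to $V\subset\A$, form a Montel tower for these data by the proof of Proposition \ref{pr:formal}. Its limit is $V\times\Cscr^\infty(M,\R)\cong V_2(\R^n)\times\ell^2$.

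Conversely, $V$ is $(n-3)$-connected, and $\pi_{n-2}(V)$ is $\Z$ or $\Z/2$. Since $M$ is homotopy equivalent to a bouquet of $b$ circles,
\[
 \pi_{n-3}(\Cscr(M,\A))\cong\pi_{n-2}(V)^b,
\]
as groups if $n\ge4$ and as sets if $n=3$. This determines $b$, and Theorem \ref{th:type}(a) completes the proof.
\end{proof}

\end{document}
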